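\documentclass{svproc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\def\str#1{\mathbf{#1}}
\def\Age{\mathrm{Age}}
\def\tp{\mathrm{tp}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}

\begin{document}
\mainmatter
\title{Big Ramsey degrees and forbidden cycles in infinite languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For structures whose completions are obstructed only by induced cycles and irreducible substructures, we determine exactly when the big Ramsey degrees are finite. The binary language may be infinite and the obstacles may have unbounded size.
\end{abstract}

\section{Introduction}

All structures below are relational and at most countable. Their languages contain only unary and binary symbols, of which there may be infinitely many. Substructures are induced, and $\binom{\str K}{\str A}$ stands for the set of embeddings of $\str A$ into $\str K$. The \emph{big Ramsey degree} of a finite substructure $\str A$ of $\str K$ is the smallest $l$ with the following property: however $\binom{\str K}{\str A}$ is finitely coloured, $\str K$ contains a copy $\str K'$ of itself such that at most $l$ colours occur on $\binom{\str K'}{\str A}$. If there is no such $l$, the degree is infinite. The structure $\str K$ has \emph{finite big Ramsey degrees} if all these degrees are finite.

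Two distinct vertices are \emph{adjacent}, or form an \emph{edge}, if some relation holds between them. A structure is \emph{irreducible} when its adjacency graph is complete. An \emph{induced cycle} is a substructure whose adjacency graph is a cycle, possibly a triangle. As in~\cite{HN}, a \emph{homomorphism-embedding} is a map that is an embedding on each vertex and on each edge. An injective homomorphism-embedding into an irreducible structure $\str K$ is a \emph{completion} to $\str K$. We call a countably infinite irreducible $\str K$ \emph{cycle-determined} if a structure has a completion to $\str K$ as soon as all its induced cycles have one and all its finite irreducible substructures embed into $\str K$.

Our criterion consists of two finiteness conditions. The \emph{sort} of a vertex is the isomorphism type of the substructure it spans. The \emph{edge type} $\tp(x,y)$ is the isomorphism type of the ordered pair $(x,y)$. We say that $\str K$ is \emph{finitely branching} if only finitely many edge types occur between any two sorts, equal or not.

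A \emph{type} over a finite substructure $\str D$ of $\str K$ is a one-vertex extension of $\str D$ that embeds into $\str K$, taken up to isomorphism over $\str D$. Let $p_1,\dots,p_t$ be types over $\str D$. Take a finite irreducible structure with vertices labelled by $1,\dots,t$, and attach $\str D$ so that each vertex labelled $i$ has type $p_i$. The \emph{age} $\Age(p_1,\dots,p_t)$ is the class of labelled structures for which the result embeds into $\str K$. A substructure with vertices $a_1,\dots,a_t$ \emph{has finitely many ages} if only finitely many classes arise in this way, where $\str D$ is arbitrary and $p_i$ has the sort of $a_i$.

\begin{theorem}\label{thm:main}
Let $\str K$ be a cycle-determined structure in an arbitrary language of unary and binary symbols. Then $\str K$ has finite big Ramsey degrees if and only if it is finitely branching and each of its finite substructures has finitely many ages.
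\end{theorem}

For irreducible obstacles of bounded size the second condition can be dropped.

\begin{corollary}\label{cor:bounded}
Let $\str K$ be countably infinite and irreducible, and let $c\geq 2$. Suppose that a structure has a completion to $\str K$ as soon as its induced cycles have one and its irreducible substructures with at most $c$ vertices embed into $\str K$. Then $\str K$ has finite big Ramsey degrees if and only if it is finitely branching.
\end{corollary}

Indeed, such a $\str K$ is cycle-determined, and every age is determined by its members with at most $\max(c,3)$ vertices. Finite branching leaves finitely many possibilities for these.

Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Vena~\cite{cycles}, building on~\cite{Hub}, proved Corollary~\ref{cor:bounded} for finite languages and $c=2$. They announced it for finite languages and all $c$. Zucker~\cite{Zucker} treated binary free amalgamation classes with finitely many symbols and finitely many forbidden structures; a second proof is in~\cite{successor}. In infinite languages, Braunfeld et al.~\cite{infinite} obtained finite degrees for unrestricted structures. Their theorem permits infinitely many unary symbols but only finitely many binary ones, and in the binary case it forbids nothing on more than two vertices.

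On the negative side, Sauer~\cite{Sauer} derived infinite vertex degrees from antichains of ages. Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker~\cite{HKTZ} showed that the random graph with countably many edge labels has infinite degrees. An example of Hu~\cite{Hu} shows that, once ternary symbols are allowed, finitely many forbidden irreducible structures can already produce infinite degrees.

Theorem~\ref{thm:main} applies to the Fra\"\i ss\'e limit of every binary free amalgamation class, and so decides finiteness for all of them. It also gives the following examples.

\begin{corollary}\label{cor:examples}
Big Ramsey degrees are finite for:
\begin{enumerate}[label=(\roman*)]
\item finitely branching limits of free amalgamation classes in which, for each sort, the minimal forbidden structures have boundedly many vertices of that sort;
\item every homogeneous structure covered by the theorem of~\cite{cycles}, expanded by a generic partition into countably many unary relations;
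\item the metric and the ultrametric Urysohn space with all positive integers as distances, with one point $o$ removed and the distances to $o$ recorded by unary relations.
\end{enumerate}
\end{corollary}

For a free amalgamation class, add a symbol for non-edges. Filling all missing pairs with this symbol shows that the limit is cycle-determined. In (i), each age is moreover determined by its members of bounded size. In (ii), the new relations do not affect completions.

For (iii), a shortest cycle violating the metric or ultrametric inequality is induced. If there is none, we connect the components by a tree of edges and take the path metric, respectively the minimax metric. Putting $o$ back into a structure creates no induced cycles except triangles. So Corollary~\ref{cor:bounded} applies with $c=2$, and vertices at distances $a$ and $b$ from $o$ are at distance at most $a+b$. Without the base point these two spaces are not finitely branching, so they do not have finite big Ramsey degrees.

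The upper bound in~\cite{cycles} counts embedding types of words over a fixed finite alphabet, and that count is infinite here. We keep the idea of~\cite{cycles} of triangulating a cycle from its earliest vertex, as well as the tracking of ages from~\cite{Zucker}. Infinitely many levels are then handled by an idempotent ultrafilter, in the spirit of~\cite{BBH}.

We were not able to replace ``cycle-determined'' by ``homogeneous'' in Theorem~\ref{thm:main}. In particular, we leave open whether every finitely bounded homogeneous binary structure has finite big Ramsey degrees.

\section{Preliminaries}

A \emph{line} over an alphabet $\Lambda$ is a finite word $\ell$ over $\Lambda\cup\{\lambda\}$ in which $\lambda$ occurs. Replacing $\lambda$ by $s\in\Lambda$ gives the word $\ell(s)$.

\begin{theorem}[Hales--Jewett~\cite{HJ}]\label{thm:HJ}
For every finite $\Lambda\neq\emptyset$ and every $r$ there is $N$ such that each $r$-colouring of $\Lambda^N$ is constant on $\{\ell(s):s\in\Lambda\}$ for some line $\ell$ of length $N$.
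\end{theorem}

For $k\leq\omega$, a \emph{$k$-parameter word} is a word in the letters $\lambda_i$, $i<k$, in which all of them occur, with first occurrences in increasing order. Let $W$ be such a word and let $U$ be a word of finite length $n\leq k$. To obtain $W(U)$, cut $W$ before the first $\lambda_n$, if there is one, and replace each $\lambda_i$ by $U_i$.

\begin{theorem}[Carlson--Simpson~\cite{CS}, in the form used in~\cite{cycles}]\label{thm:CS}
Let $k$ be finite. For every finite colouring of the finite $k$-parameter words there is an $\omega$-parameter word $W$ such that $W(V)$ has the same colour for all finite $k$-parameter words $V$.
\end{theorem}

Hyperedges are tuples of distinct vertices, and they may be repeated. A hypergraph is \emph{sparse} if it has no Berge cycles of length $2$ or $3$. Then two vertices share at most one hyperedge, and two or more vertices that pairwise share hyperedges lie in a single one. A \emph{cover} of $H$ is a hypergraph $H^*$ with a map to $H$ on vertices and on hyperedges that sends each hyperedge coordinatewise to its image. The hyperedge is then a \emph{lift} of its image.

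\begin{lemma}\label{lem:sparse}
For every finite hypergraph $H$ and every $r$ there is a finite sparse cover $H^*$ with the following property. For each $r$-colouring of the vertices of $H^*$ there is a colouring of the vertices of $H$ such that every hyperedge of $H$ has an identically coloured lift.
\end{lemma}
\begin{proof}
The sparse incomparability lemma~\cite{NR}, in the form of~\cite{FV}, states the following. For a finite relational structure $H$ of any arity and an integer $k$, there is a finite $H^*$ of girth greater than $3$ with a homomorphism $\pi\colon H^*\to H$, such that $H$ maps homomorphically to every structure on at most $k$ vertices to which $H^*$ maps. Give every vertex and every hyperedge of $H$ its own relation, and take $k=r|H|$. For a colouring $\gamma$ of $H^*$, a homomorphism from $H$ to the image of $H^*$ under $(\pi,\gamma)$ is the required colouring.\qed
\end{proof}

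Let $\beta X$ be the compact space of ultrafilters on $X$. For a finite colouring $\chi$ of $X$ and $u\in\beta X$, we write $\chi(u)$ for the colour whose class belongs to $u$. The Ellis--Numakura lemma~\cite{HS} says that a nonempty compact Hausdorff semigroup in which all maps $x\mapsto xy$ are continuous contains an idempotent.

\section{Proof of Theorem~\ref{thm:main}}

Fix a cycle-determined structure $\str K$. All completions are to $\str K$.

\subsection{Completions}

\begin{lemma}\label{lem:basic}
The finite substructures of $\str K$ have strong amalgamation, and $\str K$ is bi-embeddable with their Fra\"\i ss\'e limit. Every structure with a homomorphism-embedding to $\str K$ has a completion.
\end{lemma}
\begin{proof}
In a free amalgam of two finite substructures of $\str K$, every induced cycle is a triangle and every irreducible substructure lies in one of the two. So the amalgam has a completion. The Fra\"\i ss\'e limit has a completion too, which is an embedding, and $\str K$ embeds into the limit.

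A homomorphism-embedding of a finite structure can be made injective by duplicating vertices of its image, using strong amalgamation (compare~\cite[Lemma~1]{cycles}). For an infinite structure, apply this to its induced cycles.\qed
\end{proof}

Both sides of Theorem~\ref{thm:main}, and its hypothesis, are invariant under bi-embeddability. We thus assume that $\str K$ is homogeneous with vertex set $\omega$, and write $\str K_m$ for the substructure on $\{0,\dots,m-1\}$. If a finite $\str B$ embeds into $\str K$, then every embedding of a substructure of $\str B$ into $\str K$ extends to $\str B$, with the new vertices outside any given finite set. We call this the \emph{extension property}. A vertex outside $\str D$ \emph{realises} its type over $\str D$.

\begin{lemma}\label{lem:fan}
Let $\str C$ be an induced cycle of some structure and $\str E$ a finite substructure of $\str K$. Suppose that each vertex of $\str C$ is marked by a vertex of $\str E$ or by a type over $\str E$, and at least one is marked by a vertex. Suppose also that each edge of $\str C$ has an embedding into $\str K$ sending each end to its mark or to a realisation of its mark. Then $\str C$ has a completion.
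\end{lemma}
\begin{proof}
The vertices marked by types form disjoint paths. By the extension property we can map each path, vertex by vertex, to realisations of the marks so that its edges are preserved. Send the other vertices to their marks. This is a homomorphism-embedding, so Lemma~\ref{lem:basic} applies.\qed
\end{proof}

\subsection{Finite branching}

The first half of the next proof uses rapidly growing capacities, an idea taken from~\cite{HKTZ}.

\begin{proposition}\label{prop:branching}
If $\str K$ is not finitely branching, then a substructure with at most two vertices has infinite big Ramsey degree.
\end{proposition}
\begin{proof}
We give a colouring by natural numbers that takes every value on every copy of $\str K$. Reducing it modulo large integers proves the claim.

Suppose first that there are distinct vertices $a,y$ and an edge type $s$ with the following property: if $X=\{x\neq a:\tp(y,x)=s\}$, then $T=\{\tp(a,x):x\in X\}$ is infinite. In the substructure on $X\cup\{a,y\}$, replace $y$ by infinitely many pairwise non-adjacent duplicates and take a completion. We obtain vertices $a',y_1,y_2,\dots$ such that for each $r\in T$ some $x$ has $\tp(a',x)=r$ and $\tp(y_i,x)=s$ for all $i$.

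For each vertex $j$ of the sort of $a$, consider the pairs $(Y,k)$ where $k\in\omega$ and $\{j\}\cup Y$ is a copy of $\{a',y_1,\dots,y_{2^j}\}$ with $j$ in the role of $a'$. Assign distinct edge types $r_j(Y,k)\in T$ to these pairs. Say that $j$ \emph{offers} $k$ to $(z,x)$ if $\tp(j,x)=r_j(Y,k)$ for some $Y$ containing $z$. Colour a pair $(z,x)$ of type $s$ by the offer of the least $j$ that makes one, and by $0$ if there is none.

A copy of $\str K$ contains such a $j$ and such a $Y$. For each $k$ it also contains an $x$ with $\tp(j,x)=r_j(Y,k)$ and $\tp(z,x)=s$ for all $z\in Y$. For this $x$, the vertices $i<j$ make offers to at most $2^j-1$ pairs $(z,x)$. Hence $(z,x)$ has colour $k$ for some $z\in Y$.

Now suppose that there are no such $a,y,s$. Let $P,Q$ be sorts with infinitely many edge types between them, and fix $a_0$ of sort $P$. For $a\neq a_0$ of sort $P$ and an edge type $r$ from $P$ to $Q$, put
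\[T(a,r)=\{\tp(a_0,x):x\neq a_0,\ \tp(a,x)=r\}.\]
These sets are finite, and for fixed $a$ each edge type lies in only finitely many of them. So we can recursively choose $r(a,k)$, for all $a$ and all $k\in\omega$, so that the sets $T(a,r(a,k))$ are pairwise disjoint. Colour a vertex $x$ of sort $Q$ by $k$ if $\tp(a_0,x)\in T(a,r(a,k))$ for some $a$, and by $0$ otherwise. A copy of $\str K$ contains some $a\neq a_0$ of sort $P$, and for each $k$ infinitely many $x$ with $\tp(a,x)=r(a,k)$.\qed
\end{proof}

From now on $\str K$ is finitely branching. Over a finite set there are then finitely many types of each sort.

\subsection{Cells}

\begin{lemma}\label{lem:vertex}
For every sort $P$ there is $\delta(P)$ with the following property. Let $p$ be a type of sort $P$ over $\str D$, and let $\str B$ be a finite structure consisting of realisations of $p$. For every finite colouring of the realisations of $p$, they contain a copy of $\str B$ with at most $\delta(P)$ colours.
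\end{lemma}
\begin{proof}
Let $\Theta$ be the set of edge types within $P$, and let $\delta(P)$ be the number of words over $\Theta$ without repeated letters. Write $B=\{b_0,\dots,b_{n-1}\}$ and let $U^j$ be the word $\tp(b_0,b_j)\cdots\tp(b_{j-1},b_j)$. Consider the hypergraph on finite words over $\Theta$ with hyperedges $(W(U^0),\dots,W(U^{n-1}))$, where $W$ ranges over $\omega$-parameter words.

Every word equals $V(\tau)$, where $\tau$ lists its letters in order of first occurrence and $V$ is a $|\tau|$-parameter word. Applying Theorem~\ref{thm:CS} once for each $\tau$, we see that every finite colouring has a hyperedge with at most $\delta(P)$ colours. By compactness, for a given number of colours this holds in a finite subhypergraph $H$.

Take the cover $H^*$ from Lemma~\ref{lem:sparse}. Put a copy of $\str B$ on each of its hyperedges, and attach $\str D$ to every vertex according to $p$. Each irreducible substructure lies in the union of $\str D$ with one hyperedge or one vertex, so it embeds into $\str K$. An induced cycle meeting $\str D$ is a triangle.

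On any other induced cycle, let $i$ be the least length of a word. Mark the vertices with words of length $i$ by one fixed vertex $v$ of sort $P$. Mark each other vertex by the type over $v$ given by its letter at position $i$. Consider an edge lying over $W(U^j),W(U^k)$ with $j<k$. If $W(U^j)$ has length $i$, the mark of the other end is $\tp(b_j,b_k)$. Otherwise $W_i=\lambda_l$ with $l<j$, and the triangle $b_l,b_j,b_k$ realises the marks. So Lemma~\ref{lem:fan} applies.

The structure therefore has a completion, which we may take to fix $\str D$. Pull the colouring back to $H^*$ and use Lemma~\ref{lem:sparse}.\qed
\end{proof}

Let $Z$ be a finite set of labels, each having a sort. A \emph{class on $Z$} consists of finite structures that embed into $\str K$, with vertices labelled by labels of their own sort. We require that it is closed under isomorphisms and substructures, has joint embedding, and uses every label. Embeddings between labelled structures preserve labels. The restriction of $\C$ to labels in $Z_0$ is denoted by $\C|Z_0$.

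A class $\C$ is \emph{indivisible} if for all $\str B\in\C$ and $r$ there is a \emph{witness} $\str C\in\C$: for every $r$-colouring of its vertices, $\str C$ contains a copy of $\str B$ on which the colour depends only on the label.

\begin{lemma}\label{lem:cells}
For every finite $\str D\subseteq\str K$, the realisations of each type of sort $P$ over $\str D$ can be partitioned into at most $\delta(P)$ \emph{cells} so that the following holds. For every finite family $(S_z)_{z\in Z}$ of cells, repetitions allowed, the labelled structures that embed into $\str K$ with label $z$ going into $S_z$ form an indivisible class.
\end{lemma}
\begin{proof}
Call a set of realisations of $p$ \emph{unavoidable} if it meets every copy over $\str D$ of some finite set of realisations of $p$. By Lemma~\ref{lem:vertex}, at most $\delta(P)$ unavoidable sets can be pairwise disjoint. Partition the realisations of each type into as many unavoidable sets as possible.

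The resulting colouring $\pi$ is a point of a compact space on which the pointwise stabiliser of $\str D$ acts. Unavoidability of its colour classes passes to its orbit closure. So we may assume that this orbit closure is minimal. The cells are the colour classes of $\pi$.

Let $\chi$ be any finite colouring, and take $(\pi',\chi')$ in a minimal subflow of the orbit closure of $(\pi,\chi)$. By minimality, all nonempty colour classes of $(\pi',\chi')$ are unavoidable. Since $\pi'$ already has the maximal number of classes, $\chi'$ is constant on each of them. Moreover, $\pi'$ has the same finite patterns as $\pi$. Hence every finite structure labelled by its cells has a copy on which $\chi$ depends only on the cell. Compactness gives finite witnesses, which settles families without repetitions.

Next, let $\str B$ be labelled by its cells and let $k$ be given. By minimality there is a finite $\str F$ all of whose copies over $\str D$ contain a labelled copy of $\str B$. Replace each vertex of $\str F$ by many non-adjacent duplicates, and complete over $\str D$ using Lemma~\ref{lem:basic}. From each group keep $k$ duplicates lying in one cell. This shows that each vertex of $\str B$ can be replaced by $k$ duplicates in the same cell.

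For a family with repetitions, replace each vertex by one duplicate for every label of its cell. Applied to a union of two structures, this gives joint embedding. Applied to a witness for $r^{|Z|}$ colours, it gives a witness for $r$ colours.\qed
\end{proof}

\begin{proposition}\label{prop:ages}
If some finite substructure of $\str K$ has infinitely many ages, then $\str K$ does not have finite big Ramsey degrees.
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_t$ be the sorts of its vertices and put $\delta=\max_i\delta(P_i)$. A \emph{probe} consists of a vertex $n$ of sort $P_1$ and distinct vertices $x_{ij}>n$ of sort $P_i$, for $1\leq i\leq t$ and $1\leq j\leq\delta$. To get its \emph{value}, take the age of the types of the $x_{ij}$ over $\str K_n$ and replace each label $(i,j)$ by $i$.

We show that every copy $\str K'$ of $\str K$ contains a probe with any prescribed value $\Age(p_1,\dots,p_t)$, where $p_i$ has sort $P_i$. We may assume that the $p_i$ are types over some $\str D\subseteq\str K'$. List the cells of $p_i$, with repetitions, as $S_{i1},\dots,S_{i\delta}$, and let $\C$ be the class from Lemma~\ref{lem:cells}. Forgetting $j$ turns $\C$ into $\Age(p_1,\dots,p_t)$.

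Choose $n\in K'$ of sort $P_1$ above $D$. Each member of $\C$ embeds into $\str K'$ above $n$, with label $(i,j)$ realising $p_i$. Colour vertices by their types over $\str K_n$. Indivisibility and joint embedding give types $q_{ij}$ over $\str K_n$, extending $p_i$, with which every member of $\C$ is realised in $\str K'$ above $n$. A member using all labels yields the required probe.

Probes have finitely many isomorphism types. If all of these had finite degrees, there would be $l$ such that every finite colouring of probes takes at most $l$ colours on some copy of $\str K$. Distinguishing $l+1$ values contradicts this.\qed
\end{proof}

Propositions~\ref{prop:branching} and~\ref{prop:ages} prove necessity. We prove sufficiency in a local form.

\begin{theorem}\label{thm:upper}
If $\str K$ is finitely branching and the finite substructure $\str A$ has finitely many ages, then $\str A$ has finite big Ramsey degree in $\str K$.
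\end{theorem}

Fix cells over each $\str K_m$. A \emph{node of level $m$} is a cell over $\str K_m$ together with a \emph{tag} from $\{0,\dots,m\}$. It has the sort and the type of its cell. For a finite set $Y$ of nodes of one level, $\C_Y$ denotes the indivisible class on $Y$ from Lemma~\ref{lem:cells}.

A \emph{placement} at level $m$ of a class $\C$ on $Z$ is a map $\varphi$ from $Z$ to nodes of level $m$ such that every member of $\C$ embeds into $\str K$ with label $z$ going into the cell of $\varphi(z)$.

\begin{lemma}\label{lem:extend}
Let $\C$ be an indivisible class on $Z$ and let $Z_0\subseteq Z$.
\begin{enumerate}[label=(\roman*)]
\item Let $\C\subseteq\Age(p_z:z\in Z)$ for types over $\str D\subseteq\str K_m$. Every placement of $\C|Z_0$ at level $m$ that sends each $z$ to a node whose type extends $p_z$ can be extended to such a placement of $\C$.
\item If $\C|Z_0\subseteq\Age(p_z:z\in Z_0)$ for types over $\str E$, then types over $\str E$ can be chosen for the remaining labels so that $\C\subseteq\Age(p_z:z\in Z)$.
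\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\str B\in\C$ and take a witness with as many colours as there are cells of the sorts involved. Embed its $Z_0$-part into the prescribed cells. Extend this, avoiding $\str K_m$, so that each label $z$ realises $p_z$. Colouring by cells gives a map that works for $\str B$. There are finitely many maps, so by joint embedding one works for all $\str B$.

For (ii), take $m$ with $\str E\subseteq\str K_m$. Use (i) with $\str D=\str E$ to place $\C|Z_0$, and then with $\str D$ empty to place $\C$.\qed
\end{proof}

\subsection{Moves}

Fix $\str A$ as in Theorem~\ref{thm:upper}, with vertices $a_1,\dots,a_t$. Call the sorts of these vertices \emph{relevant}, and let $Y_m$ be the finite set of nodes of level $m$ with relevant sorts.

Let $\mathfrak A$ be the set of all ages $\Age(p_i:i\in I)$, where $I\subseteq\{1,\dots,t\}$ and $p_i$ has the sort of $a_i$. It is finite, because its members are restrictions of ages of $\str A$. For each member fix a family of types having this age. The finitely many structures over which these types are taken are the \emph{standard blocks}.

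A \emph{configuration} of level $m$ is a tuple $X=(x_1,\dots,x_t)$, where $x_i\in Y_m\cup K_m$ has the sort of $a_i$. Configurations remember their level. By $\Age(X)\in\mathfrak A$ we mean the age of the types of the nodes in $X$, labelled by their indices.

An \emph{operator} from level $m$ to level $m'\geq m$ is an injective placement $\psi\colon Y_m\to Y_{m'}$ of $\C_{Y_m}$ that preserves types over $\str K_m$. We let it fix the vertices of $\str K_m$, so that it acts on configurations. Operators are closed under composition.

\begin{definition}
A \emph{move} at level $m$ consists of an indivisible class $\C$ on a set $Z$, a placement $\varphi$ of $\C$ at level $m$, a \emph{block} $\str E\subseteq\str K$, and a \emph{letter} $c(z)$ for each $z\in Z$. There are three kinds.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} The block is empty, and $c(z)$ is the type of $z$ over $\emptyset$ together with one bit.
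\item\label{M2} The block is standard, the letters are types over it, and their age contains $\C$.
\item\label{M3} There is a special label $z_0$. It occurs at most once in each member of $\C$, and the edge type from it to a vertex labelled $z$ depends only on $z$. Put $y=\varphi(z_0)$ and let $v_y$ be the least vertex in the cell of $y$. The block is induced on $K_m\cup\{v_y\}$, and $c(z_0)=v_y$. For $z\neq z_0$, the letter $c(z)$ is the type of $\varphi(z)$ extended by the edge type from $z_0$ to $z$.
\end{enumerate}
Let $Z^\circ$ be $Z$ without the special label, if there is one. All labels in $Z^\circ$ must have relevant sorts. Letters remember the kind of their move, its block, and in~\ref{M3} the node $y$.
\end{definition}

In all three cases $\C|Z^\circ\subseteq\Age(c(z):z\in Z^\circ)$. For~\ref{M3} this holds because every member of $\C$ extends to one using $z_0$.

An \emph{execution} of the move at level $m'\geq m$ consists of an embedding $g\colon\str E\to\str K_{m'}$ and a placement $\varphi'$ of $\C|Z^\circ$ at level $m'$ such that:
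\begin{itemize}
\item $\varphi'(z)$ has the type of $\varphi(z)$ over $\str K_m$ and the type $c(z)$ over $g(\str E)$;
\item $\varphi'(z)\neq\varphi'(z')$ whenever $(\varphi(z),c(z))\neq(\varphi(z'),c(z'))$;
\item in case~\ref{M3}, $g$ fixes $\str K_m$; we then put $\varphi'(z_0)=g(v_y)$.
\end{itemize}
An execution followed by an operator is again an execution.

A \emph{track} of the move is a tuple $\bar z=(z_1,\dots,z_t)$, where $z_i$ is a label in $Z$ or a vertex of $\str K_m$ and has the sort of $a_i$. Letting $\varphi$ and $\varphi'$ fix vertices, we obtain configurations $\varphi(\bar z)$ and $\varphi'(\bar z)$. Let $c(\bar z)$ be the indexed family of letters of the labels in $\bar z$.

The track is \emph{idle} if it does not contain $z_0$, its labels with equal nodes have equal letters, and $\Age(\varphi(\bar z))\subseteq\Age(c(\bar z))$. It is \emph{basic} if the move is of kind~\ref{M1} or~\ref{M2}, or if the track contains $z_0$.

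For a configuration $X$, let $\Delta(X)$ be the set of all $c(\bar z)$, where $\bar z$ is a basic track of some move and $\varphi(\bar z)=X$. Then $|\Delta(X)|\leq d$ for a number $d$ that depends neither on $X$ nor on its level. Indeed, there are finitely many standard blocks. In case~\ref{M3}, $c(\bar z)$ is determined by $X$, the indices at which $z_0$ appears, and fewer than $t$ edge types between relevant sorts.

\begin{lemma}\label{lem:HJ}
Let $\Sigma$ be a finite set of moves at level $m$, and let $\chi$ be a finite colouring of all configurations. There are an operator $\psi$ from level $m$ and executions of all moves in $\Sigma$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\chi(\varphi'(\bar z))=\chi(\psi\varphi(\bar z))$ for every idle track;
\item for every track, $\varphi'(\bar z)$ depends only on $\varphi(\bar z)$ and $c(\bar z)$, and not otherwise on the move.
\end{enumerate}
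\end{lemma}
\begin{proof}
\emph{Words.} Let $Y$ consist of $Y_m$ and the nodes of the special labels in $\Sigma$. A \emph{section} assigns to all nodes in $Y$ letters that are types over one block and whose age contains $\C_Y$. For each idle track, the assignment $\varphi(z_i)\mapsto c(z_i)$ extends to a section by Lemma~\ref{lem:extend}(ii). Let $\Lambda$ be a finite nonempty set of sections containing one such extension for each idle track.

For $\sigma\in\Sigma$ we write its data as $Z_\sigma,\C_\sigma,\varphi_\sigma,c_\sigma$. We use the same notation for $\sigma\in\Lambda$, with $Z_\sigma=Z_\sigma^\circ=Y$, $\C_\sigma=\C_Y$, $\varphi_\sigma$ the identity and $c_\sigma=\sigma$.

Take $N$ from Theorem~\ref{thm:HJ}, where $r$ is the number of maps from configurations of level $m$ to colours of $\chi$. For a line $\ell=\ell_1\cdots\ell_N$, for $\sigma\in\Sigma\cup\Lambda$ and for $z\in Z_\sigma^\circ$, define the word $w(\ell,\sigma,z)=(b_0,\dots,b_N)$ by
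\[
b_0=\varphi_\sigma(z),\qquad
b_i=\begin{cases}c_\sigma(z)&\text{if }\ell_i=\lambda,\\ \ell_i(\varphi_\sigma(z))&\text{otherwise.}\end{cases}
\]
Let $\Omega$ be the finite set of these words. We also read $b_0$ as a type over the block $\str K_m$, and let $\ell_0$ send each node of $Y$ to its type. We have the following property.
\begin{itemize}
\item[$(*)$] For fixed $\ell$, $\sigma$ and $0\leq i\leq N$, the $i$-th letters of the words $w(\ell,\sigma,z)$ are types over one block, and their age contains $\C_\sigma|Z_\sigma^\circ$.
\end{itemize}

For each line $\ell$ we introduce new vertices, called \emph{parameters}. They consist of a copy $\str E_{\ell,\sigma}$ of the block of each $\sigma\in\Sigma$ of kind~\ref{M2}, and one vertex $v_{\ell,y}$ for each node $y$ of a special label. Their \emph{position} is the first index of $\lambda$ in $\ell$. Vertices of $\str K_m$ have position $0$.

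By finite branching, there are finitely many ways of extending $\str K_m$ by the parameters to a structure that embeds into $\str K$. Choose $m'\geq\max(m,|\Omega|)$ so that all of them embed into $\str K_{m'}$ over $\str K_m$. Let $r'$ be the number of cells over $\str K_{m'}$ whose sorts occur in $Y$.

\emph{An auxiliary structure.} For each $\sigma\in\Sigma\cup\Lambda$ choose $\str B_\sigma\in\C_\sigma|Z_\sigma^\circ$ using all labels of $Z_\sigma^\circ$. Choose $\str F\in\C_Y$ containing every $\str B_\sigma$ relabelled by $\varphi_\sigma$. Let $\str C\in\C_Y$ be a witness for $\str F$ and $(r')^{|\Omega|}$ colours.

Let $H$ have as vertices the pairs $(x,w)\in C\times\Omega$ in which $w$ begins with the label of $x$. For all $\ell$ and $\sigma$, each embedding $\iota$ of the relabelled $\str B_\sigma$ into $\str C$ gives a hyperedge. Its entries are $(\iota(b),w(\ell,\sigma,z))$, where $b\in B_\sigma$ and $z$ is the label of $b$. Let $H^*$ be the cover from Lemma~\ref{lem:sparse} for $r'$ colours. We call its vertices \emph{points}; each point has a word.

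Define $\str G$ on the union of $K_m$, the parameters and the points. Apart from the edges within $\str K_m$ and within each $\str E_{\ell,\sigma}$, it has the following edges.
\begin{itemize}
\item Each hyperedge of $H^*$ carries the corresponding copy of $\str B_\sigma$.
\item Each point is attached to $\str K_m$ by the type of its node $b_0$, and $v_{\ell,y}$ is attached to $\str K_m$ by the type of $y$.
\item For $\sigma\in\Sigma$ of kind~\ref{M2}, every point with word $w(\ell,\sigma,z)$ is attached to $\str E_{\ell,\sigma}$ by $c_\sigma(z)$.
\item For $\sigma\in\Sigma$ of kind~\ref{M3} with node $y$, every point with word $w(\ell,\sigma,z)$ is joined to $v_{\ell,y}$ as $c_\sigma(z)$ prescribes for $v_y$.
\end{itemize}
The last two items are unambiguous, since $c_\sigma(z)$ is the letter of the point at the position of the parameter. Note that $\str E_{\ell,\sigma}$ is not attached to $\str K_m$.

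\emph{The structure $\str G$ has a completion.} In an irreducible substructure, the points lie in one hyperedge unless there is at most one of them. The other vertices lie in $\str K_m$, in one $\str E_{\ell,\sigma}$, or in one $K_m\cup\{v_{\ell,y}\}$. The points are attached to them according to their letters at one position. So $(*)$, applied to the hyperedge, shows that the substructure embeds into $\str K$.

An induced cycle consisting of points has a homomorphism-embedding to $\str C$, and hence a completion. On any other induced cycle, let $i$ be the least position of a vertex. Mark the vertices of the cycle as follows.
\begin{itemize}
\item A vertex of position $i$ is marked by the corresponding vertex of its block.
\item A point is marked by its $i$-th letter.
\item A parameter of position greater than $i$ belongs to a line $\ell$ with $s=\ell_i\neq\lambda$. Let $\str E'$ be the block of $s$. We mark $v_{\ell,y}$ by $s(y)$. For $\str E_{\ell,\sigma}$, first embed $\str B_\sigma$ with label $z$ realising $s(\varphi_\sigma(z))$ over $\str E'$. By the extension property, add a copy of $\str E_{\ell,\sigma}$, disjoint from $\str E'$, over which label $z$ realises $c_\sigma(z)$. The types of this copy over $\str E'$ are the marks.
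\end{itemize}

Adjacent vertices have marks over the same block, so the whole cycle uses one block. It remains to check that each edge can be realised with its marks. For two points this is $(*)$. For edges at a vertex of position $i$ it follows from the definition of $\str G$. For edges at a later $\str E_{\ell,\sigma}$ it follows from the choice of the marks. An edge between a later $v_{\ell,y}$ and a point is a member of some $\C_\sigma$. After relabelling by $\varphi_\sigma$ it lies in $\C_Y$, and so in the age of $s$. Thus Lemma~\ref{lem:fan} applies, and $\str G$ has a completion $\eta$.

\emph{Placing the words.} By the choice of $m'$ and the extension property, we may assume that $\eta$ fixes $\str K_m$, maps the parameters into $\str K_{m'}$, and maps the points outside $\str K_{m'}$. Colour each point by the cell of its image, and let $\gamma$ be the colouring of $H$ given by Lemma~\ref{lem:sparse}.

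Colour $x\in C$ by the map $w\mapsto\gamma(x,w)$. On some copy of $\str F$ this map depends only on the label of $x$. So on that copy $\gamma(x,w)$ is a cell $\theta(w)$ depending only on $w$. For all $\ell$ and $\sigma$, a lift of a hyperedge over this copy embeds $\str B_\sigma$ with label $z$ going into $\theta(w(\ell,\sigma,z))$. This cell contains the image of a point with that word. It therefore has the prescribed type over $\str K_m$ and over the images of the corresponding parameters.

There are finitely many possibilities for $\theta$ and for the images of the parameters, and their range was fixed before the $\str B_\sigma$ were chosen. By joint embedding, one possibility works for all choices of the $\str B_\sigma$. Give distinct tags to distinct words, so that $\theta$ becomes an injection into the nodes of level $m'$.

Now for every line $\ell$ and every $\sigma\in\Sigma$, the map $z\mapsto\theta(w(\ell,\sigma,z))$, together with the images of the parameters of $\ell$, is an execution of $\sigma$. For $s\in\Lambda$, the map $y\mapsto\theta(w(\ell,s,y))$ on $Y_m$ is an operator. It depends only on $\ell(s)$, and we denote it by $\psi_{\ell(s)}$.

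\emph{Conclusion.} Colour $q\in\Lambda^N$ by the map $X\mapsto\chi(\psi_qX)$, and take a monochromatic line $\ell$. Use the executions belonging to $\ell$, and put $\psi=\psi_{\ell(s)}$ for any $s\in\Lambda$. Then (ii) holds by construction. If $\bar z$ is idle and $s'$ is the section chosen for it, then $\varphi'(\bar z)=\psi_{\ell(s')}\varphi(\bar z)$. This gives (i).\qed
\end{proof}

\subsection{Constructing the embedding}

Let $O_m$ be the set of operators from level $m$. On the compact space $\prod_m\beta O_m$ define
\[
(\U\V)_m=\lim_{\psi\to\U_m}\ \lim_{\psi'\to\V_{m(\psi)}}\psi'\circ\psi,
\]
where $m(\psi)$ is the target level of $\psi$. This product is associative and continuous in $\U$. For a finite colouring $\chi$ of configurations and $X$ of level $m$, put
\[(\U\chi)(X)=\lim_{\psi\to\U_m}\chi(\psi X).\]
Then $(\U\V)\chi=\U(\V\chi)$.

\begin{lemma}\label{lem:idempotent}
There are an idempotent $\U$ and ultrafilters $u_{X,a}$ on the set of configurations, for all $X$ and all $a\in\Delta(X)$, with the following property. For every finite colouring $\chi$ of configurations, every move has an execution such that
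\begin{align*}
\chi(\varphi'(\bar z))&=(\U\chi)(\varphi(\bar z))&&\text{for all idle tracks }\bar z,\\
\chi(\varphi'(\bar z))&=\chi(u_{\varphi(\bar z),c(\bar z)})&&\text{for all basic tracks }\bar z.
\end{align*}
\end{lemma}
\begin{proof}
Disregard idempotence at first. One colouring and one move impose a closed condition on $(\U,(u_{X,a}))$. Conditions at different levels involve different coordinates. Finitely many conditions at one level are met by principal ultrafilters, by Lemma~\ref{lem:HJ} applied to the product of the colourings. So the set $\mathcal R$ of all $\U$ that admit suitable $u_{X,a}$ is nonempty and compact.

Let $\U\in\mathcal R$ and let $\V$ be arbitrary. Define $u'_{X,a}$ by $\chi(u'_{X,a})=(\V\chi)(u_{X,a})$ for all $\chi$. Given a move and $\chi$, take an execution for $\U$ and $\V\chi$, at some level $m'$. There are finitely many configurations $X'$ of level $m'$, so some $\psi\in O_{m'}$ satisfies $\chi(\psi X')=(\V\chi)(X')$ for all of them. Following the execution by $\psi$ shows that $\U\V\in\mathcal R$. Thus $\mathcal R$ is a compact semigroup, and it contains an idempotent.\qed
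\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Fix $\U$ and $u_{X,a}$ from Lemma~\ref{lem:idempotent}, and let $\chi$ be a finite colouring of $\binom{\str K}{\str A}$. Put $\chi_0(X)=\{\chi(X)\}$ if the entries of $X$ are vertices forming an embedding of $\str A$, and $\chi_0(X)=\emptyset$ otherwise. Starting from $R_{-1}(X)=\emptyset$, define finite colourings of configurations by sets of colours:
\[
Q_j(X)=\chi_0(X)\cup\bigcup_{a\in\Delta(X)}R_{j-1}(u_{X,a}),\qquad R_j=\U Q_j .
\]
For $j\geq0$ we have $|R_j(X)|\leq 1+d+\dots+d^j$ and $\U R_j=R_j$. Also $\chi_0(X)\subseteq R_j(X)$, since operators fix vertices. Put $h=\binom t2+t+|\mathfrak A|$.

\emph{The labels.} Let $Z_n$ be the set of nodes in $Y_n$ with tag $0$. Let $\mathcal D_n$ be the class on $Z_{n+1}\cup\{*_n\}$ obtained from $\C_{Z_{n+1}}$ by allowing also the vertex $n$, labelled $*_n$. This class is indivisible. By Lemma~\ref{lem:extend}(i) it has a placement $\rho_n$ at level $n$ that preserves types over $\str K_n$, and we take all its tags to be $0$. Let $\mathcal D'_n$ be the restriction of $\mathcal D_n$ to labels of relevant sorts.

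We build an embedding $f\colon\str K\to\str K$ in stages. During stage $n$ we have a current level $m$, an embedding $f\colon\str K_n\to\str K_m$, and a placement $\varphi$ of $\mathcal D'_n$ at level $m$. The type of $\varphi(z)$ over $f(\str K_n)$ is the image under $f$ of the type of $z$ over $\str K_n$. We start with $n=m=0$ and the restriction of $\rho_0$.

\emph{The rounds.} Each stage consists of rounds. A round begins by replacing $\varphi$ with $\psi\circ\varphi$, where $\psi\in O_m$ satisfies
\begin{equation}\label{eq:prepare}
Q_j(\psi X)=R_j(\psi X)=R_j(X)
\end{equation}
for all $0\leq j\leq h$ and all $X$ of level $m$. Such a $\psi$ exists because $\U Q_j=\U R_j=R_j$. We then select a move as follows.
\begin{enumerate}
\item If $\varphi$ is not injective, select a move of kind~\ref{M1} that gives different bits to two labels with the same node.
\item Otherwise consider the move of kind~\ref{M3} for $\mathcal D_n$ with special label $*_n$. If the sort of $*_n$ is not relevant, first extend $\varphi$ to it by Lemma~\ref{lem:extend}(i), with the correct type over $f(\str K_n)$. Select this move if all its tracks avoiding $*_n$ are idle.
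\item Otherwise take a track $\bar z$ that avoids $*_n$ and is not idle. Let $(z_i)_{i\in I}$ list its labels without repetition. The age $\mathcal A=\Age(c(z_i):i\in I)$ contains the corresponding restriction of $\mathcal D'_n$ and is properly contained in $\Age(\varphi(z_i):i\in I)$. Give the $z_i$ the types over a standard block that were fixed for $\mathcal A$. Extend this to all labels of $\mathcal D'_n$ by Lemma~\ref{lem:extend}(ii), and select the resulting move of kind~\ref{M2}.
\end{enumerate}
Execute the selected move as in Lemma~\ref{lem:idempotent}, for the colouring $(R_0,\dots,R_h)$. In cases 1 and 3, continue with $\varphi'$. In case 2, put $f(n)=\varphi'(*_n)$ and begin stage $n+1$ with the restriction of $\varphi'\circ\rho_{n+1}$ to labels of relevant sorts. The definition of an execution ensures that $f$ is still an embedding and that the types are correct.

Within a stage, distinct nodes remain distinct and the types of the nodes are only extended. So case 1 occurs finitely often. Case 3 strictly decreases the age of one of finitely many families of labels, and $\mathfrak A$ is finite. Hence every stage ends, and $f$ is defined on all of $\str K$.

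\emph{The colours.} At stage $n$, represent a vertex $k$ of relevant sort by the vertex $f(k)$ if $k<n$. If $k\geq n$, represent it by the label $\rho_{n+1}\circ\dots\circ\rho_k(*_k)$. Every $\alpha\in\binom{\str K}{\str A}$ then has a track in every move, and a current configuration. This configuration does not change when $\varphi'$ is replaced by $\varphi'\circ\rho_{n+1}$.

Whenever the track of $\alpha$ is not idle, it is basic. This happens at most $h$ times:
\begin{itemize}
\item in case 1, two equal nodes of the configuration become distinct, which happens at most $\binom t2$ times;
\item in case 2, a node becomes a vertex, which happens at most $t$ times;
\item in case 3, $\varphi$ is injective, so the age of the configuration strictly decreases, which happens at most $|\mathfrak A|$ times.
\end{itemize}

Let $X_0$ be the initial configuration of $\alpha$. We claim that if its track has failed to be idle exactly $h-j$ times so far, then its current configuration $X$ satisfies $R_j(X)\subseteq R_h(X_0)$. By~\eqref{eq:prepare}, the operator at the start of a round preserves this and ensures $Q_j(X)=R_j(X)$. Let $X'$ be the configuration after the move. If the track is idle, then
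\[R_j(X')=(\U R_j)(X)=R_j(X).\]
If it is not, then $j\geq1$ and, for some $a\in\Delta(X)$,
\[R_{j-1}(X')=R_{j-1}(u_{X,a})\subseteq Q_j(X)=R_j(X).\]
This proves the claim.

Eventually the current configuration is $f\circ\alpha$, so $\chi(f\circ\alpha)\in R_h(X_0)$. Consequently $\chi$ takes at most $|Y_0|^t(1+d+\dots+d^h)$ values on $\binom{f(\str K)}{\str A}$. This bound does not depend on $\chi$, which completes the proof of Theorems~\ref{thm:upper} and~\ref{thm:main}.\qed
\end{proof}

\end{document}
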